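\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
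\newcommand{\thf}{\tfrac12}

\begin{document}

\title[Poincar\'e series and non-vanishing on GL(3)]
{Poincar\'e series in the cusp and \\ non-vanishing of $L$-functions on GL(3)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the non-vanishing theorem of Huang--Liu--Xu for central
$L$-values on GL(3). No Kloosterman sums occur, and the proof works in spectral
balls of any fixed radius.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Selberg's mollification method is the usual way to show that a positive proportion
of the central values in a family of $L$-functions are nonzero (see, for instance,
\cite{IS,KM,Sound}). Huang--Liu--Xu \cite{HLX} carried it out for Maass forms on
GL(3) in the spectral aspect, by means of Buttcane's Kuznetsov formula \cite{Bu} and
the estimates of Blomer--Buttcane \cite{BB} for its kernels. Wang--Wang \cite{WW}
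have recently treated the level aspect, again through a Kuznetsov formula. Here we
reprove the theorem of \cite{HLX} (Theorem \ref{thm:main}) with a more elementary
tool: Poincar\'e series supported high in the cusp, which are exactly orthogonal.

We first fix the notation; further details are in \S\,\ref{sec:prelim}. Let
$\{\phi_j\}$ be an orthogonal basis of Hecke--Maass cusp forms for
$\Gamma=SL(3,\bbZ)$, each with first Fourier coefficient $1$. Their Langlands
parameters $\mu_j$ lie in
$\Lambda=\{\mu\in\bbC^3:\mu_1+\mu_2+\mu_3=0\}$, on which the Weyl group $\cW$ acts
by permutations. Put $\Lambda_0=\Lambda\cap(i\bbR)^3$ and
\[
 (\nu_1,\nu_2,\nu_3)=\tfrac13(\mu_1-\mu_2,\,\mu_2-\mu_3,\,\mu_3-\mu_1),\qquad
 c(\mu)=\prod_{k=1}^3\cos\big(\tfrac32\pi\nu_k\big),\qquad
 \cN_j=\|\phi_j\|^2c(\mu_j).
\]
Let $\mu_0\in\Lambda_0$ be large and in generic position, that is,
\begin{equation}\label{generic}
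 |\mu_{0,k}|\asymp|\nu_{0,k}|\asymp T:=\|\mu_0\|,\qquad 1\le k\le3 .
\end{equation}
For fixed $0<\theta<1$ and $A>0$, and with $M=T^\theta$, the test function of
\cite{HLX} is
\[
 h_{T,M}(\mu)=P(\mu)^2\bigg(\sum_{w\in\cW}\psi\Big(\frac{w(\mu)-\mu_0}{M}\Big)\bigg)^2,
\]
where
\[
 \psi(\mu)=\exp(\mu_1^2+\mu_2^2+\mu_3^2),\qquad
 P(\mu)=\prod_{0\le n\le A}\prod_{k=1}^3\frac{\nu_k^2-\frac19(1+2n)^2}{|\nu_{0,k}|^2}.
\]

\begin{theorem}[Huang--Liu--Xu]\label{thm:main}
For large $T$,
\[
 \sum_{L(\frac12,\phi_j)\ne0}\frac{h_{T,M}(\mu_j)}{\cN_j}\gg T^3M^2 .
\]
\end{theorem}

We obtain this from a stronger, local statement. Let
\[
 \cB_r=\cB_r(\mu_0)=\{\mu\in\Lambda_0:\|w(\mu)-\mu_0\|\le r\text{ for some }w\in\cW\}.
\]

\begin{theorem}\label{thm:local}
Fix $r>0$. For large $T$,
\[
 \sum_{\substack{\mu_j\in\cB_r\\ L(\frac12,\phi_j)\ne0}}\frac1{\cN_j}\gg_r T^3 .
\]
\end{theorem}

\begin{remark}
Without the condition $L(\thf,\phi_j)\neq0$ the last sum is $O_r(T^3)$, by Blomer's
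weighted Weyl law \cite[Theorem 1]{Bl}. So Theorem \ref{thm:local} also concerns a
positive proportion of the forms. This upper bound is not used below.
\end{remark}

We now state the four steps of the argument and deduce the theorems from them. Let
$\cX$ be the whole spectrum of $L^2(\Gamma\backslash\bbH_3)$, Eisenstein series
included. We regard the Hecke eigenvalues $A(m_1,m_2)=A_\phi(m_1,m_2)$ as functions
of $\phi\in\cX$. Since only a lower bound is wanted, we may average with any weights
that are dominated by the harmonic ones on $\cB_r$. In \S\,\ref{sec:weights} we
construct weights for which there are no off-diagonal terms.

\begin{proposition}\label{prop:weights}
Fix $\kappa>0$, and fix $0<r\le1$ small enough in terms of $\kappa$. For large $T$
there is a probability measure $\bbP$ on $\cX$ such that
\begin{itemize}
\item[(i)] the functions $A(m_1,m_2)$ with $m_1^2m_2\le T^{9/5}$ are orthonormal in
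$L^2(\bbP)$;
\item[(ii)] $\bbP(\{\phi_j\})\ll_{\kappa,r}T^{-3}\cN_j^{-1}$ whenever $\mu_j\in\cB_r$;
\item[(iii)] $\bbP(\{\phi_j:\mu_j\in\cB_r\})\ge1-2\kappa$.
\end{itemize}
\end{proposition}

Fix a smooth even probability density $b$ supported in $[-\frac1{20},\frac1{20}]$,
and set
\[
 Q=\prod_{k=1}^3\frac{|\mu_{0,k}|}{2\pi},\qquad
 v(t)=\int_{t-1/2}^\infty b(x)\dd x,\qquad
 V(n)=v\Big(\frac{\log n}{\log Q}\Big).
\]
Then $T^3\ll Q\le T^3$, $V(n)=1$ for $n\le Q^{9/20}$, and $V(n)=0$ for
$n\ge Q^{11/20}$. With $\mu(\ell)$ the M\"obius function, define a partial sum of
the $L$-series and a mollifier by
\[
 S=\sum_{n\ge1}\frac{A(1,n)}{\sqrt n}V(n),\qquad
 \cM=\sum_{\ell\ge1}\frac{\mu(\ell)A(1,\ell)}{\sqrt\ell}V(\ell^{11}).
\]
Both are finite sums, defined on all of $\cX$. The next three propositions are proved
in \S\,\ref{subsec:afe}, \S\,\ref{sec:second} and \S\,\ref{sec:first}. In the last
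two, $\bbE$ is the expectation for any probability measure with property (i).

\begin{proposition}\label{prop:afe}
There is a number $\epsilon_0$ of modulus $1$, depending only on $\mu_0$, such that,
uniformly for $0<r\le1$ and $\mu_j\in\cB_r$,
\[
 L(\thf,\phi_j)=S(\phi_j)+\epsilon_0\overline{S(\phi_j)}
 +O\big(r|S(\phi_j)|+T^{-1/5}\big).
\]
\end{proposition}

\begin{proposition}\label{prop:second}
There is a constant $C>0$, depending only on $b$, with $\bbE|S\cM|^2\le C^2$.
\end{proposition}

\begin{proposition}\label{prop:first}
The first moments are $\bbE(S\cM)=1$ and $\bbE(\overline S\cM)=O(1/\log T)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may take $r$ as small as we like. Apply Proposition \ref{prop:weights} with
$\kappa=1/(48C^2)$. Let $\cZ$ be the set of $\phi_j$ with $\mu_j\in\cB_r$ and
$L(\thf,\phi_j)=0$, and let $Z=(S+\epsilon_0\overline S)\cM$. Then $|Z|\le2|S\cM|$
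everywhere, and on $\cZ$ Proposition \ref{prop:afe} gives
$Z\ll r|S\cM|+T^{-1/5}|\cM|$. Also $\bbE|\cM|^2\ll\log T$ by (i). Propositions
\ref{prop:second} and \ref{prop:first} and the Cauchy--Schwarz inequality yield
\[
 1+o(1)=|\bbE Z|\le O(r)+o(1)+2C\,\bbP(\cX\setminus\cZ)^{1/2},
\]
where the constant in $O(r)$ does not depend on $r$. For small $r$ and large $T$ it
follows that $\bbP(\cX\setminus\cZ)\ge(4C)^{-2}=3\kappa$. By (iii), the $\phi_j$ with
$\mu_j\in\cB_r$ and $L(\thf,\phi_j)\ne0$ have total mass at least $\kappa$. Now apply
(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every term of the sum is non-negative (see \S\,\ref{subsec:cusp}). Choose $\gg M^2$
points $\mu_0'\in\Lambda_0$ within distance $M$ of $\mu_0$ and at least $3$ apart.
Since $M=o(T)$, they satisfy \eqref{generic} uniformly, and the sets $\cB_1(\mu_0')$
are disjoint. On these sets $P(\mu)^2\asymp1$, the six values of $\psi$ are positive,
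and one of them is at least $e^{-4}$. Hence $h_{T,M}\gg1$ there, and it remains to
apply Theorem \ref{thm:local} at each $\mu_0'$.
\end{proof}

\begin{remark}
The proof quotes the spectral decomposition with its Hecke theory, the Bessel integral
and Stade's formula for the Whittaker function, the spherical Paley--Wiener theorem,
and the functional equation and convexity bound. Unlike \cite{HLX}, it needs no
Kloosterman sums, Kuznetsov kernels or Poisson summation. Nor does it need the
Kim--Sarnak bound, the Weyl law on GL(2), lower bounds for $L$-functions on
$\Re s=1$, or a zero-free region for $\zeta(s)$. The moments weighted by $h_{T,M}$,
which are estimated in \cite{HLX}, are bypassed and not reproved.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Parseval's identity for Poincar\'e series
is the source of the Kuznetsov formula, and Blomer \cite{Bl,Bl2} used it with
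compactly supported test functions. Brumley--Templier \cite{BT} used Stade's formula
to locate the mass of a Whittaker function, as we do in Lemma \ref{lem:mass}. The
choice of $u$ in \S\,\ref{subsec:test} is the familiar F\o lner argument. Detecting
Eisenstein series by a relation between their real and $p$-adic parameters is an idea
of Lindenstrauss--Venkatesh \cite{LV}. Proposition \ref{prop:afe} is a variant of
Harcos \cite[Theorem 2]{Ha}. The Fourier expansion \eqref{fourierV} is taken from the
treatment of smooth sieve weights by Green--Tao \cite[Appendix D]{GT}.
\end{remark}

In what follows $e(x)=e^{2\pi ix}$, the numbers $\ve,B>0$ are arbitrary, and $o(1)$
refers to $T\to\infty$. Implied constants may depend on $\ve$, $B$, $\theta$, $A$,
the fixed smooth functions and the constants in \eqref{generic}.

\section{Preliminaries}\label{sec:prelim}

This section states the standard results that we use and draws two consequences.

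\subsection{The cusp forms and their $L$-functions}\label{subsec:cusp}
A point of $\bbH_3=GL(3,\bbR)/(O(3)\cdot\bbR^\times)$ has a unique representative
\[
 z=\begin{pmatrix}y_1y_2&y_1x_2&x_3\\0&y_1&x_1\\0&0&1\end{pmatrix},\qquad y_1,y_2>0 .
\]
The invariant measure is $\dd x\dd^*y$, where $\dd^*y=(y_1y_2)^{-3}\dd y_1\dd y_2$.
The function $L(s,\phi_j)=\sum_n A_{\phi_j}(1,n)n^{-s}$ is entire and polynomially
bounded in vertical strips. With $\Gamma_\bbR(s)=\pi^{-s/2}\Gamma(s/2)$ it satisfies
\begin{equation}\label{FE}
 L(s,\phi_j)\prod_{k=1}^3\Gamma_\bbR(s-\mu_{j,k})
 =L(1-s,\widetilde\phi_j)\prod_{k=1}^3\Gamma_\bbR(1-s+\mu_{j,k}),
\end{equation}
where the dual form $\widetilde\phi_j$ has the conjugate coefficients
\cite[\S\,6.5]{Go}. The convexity bound \cite[Corollary 2 and Remark 3]{Ha} is
\begin{equation}\label{convexity}
 L(\thf+it,\phi_j)\ll(1+\|\mu_j\|+|t|)^{3/4+\ve}.
\end{equation}

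By unitarity, $-\overline{\mu_j}$ is a permutation of $\mu_j$. Both $P$ and the sum
over $\cW$ in $h_{T,M}$ are $\cW$-invariant, and both are conjugated by
$\mu\mapsto-\overline\mu$. They are therefore real at $\mu_j$, so
$h_{T,M}(\mu_j)\ge0$. Clearly $c(\mu)>0$ on $\Lambda_0$. If $\mu_j\notin\Lambda_0$,
then $\mu_j$ is a permutation of $(\sigma+it,-\sigma+it,-2it)$, with $|\sigma|<\frac12$
by the Jacquet--Shalika bound, and
$c(\mu_j)=\cos(\pi\sigma)|\cos\frac\pi2(\sigma+3it)|^2>0$. Thus $\cN_j>0$ for all $j$.

\subsection{The Eisenstein series and the spectral decomposition}\label{subsec:spec}
We refer to \cite[Chapters 6 and 10]{Go} and \cite{Bl} for the following facts. The
spectrum $\cX$ consists of the $\phi_j$, the constant function, and the unitary
Eisenstein series. The last are minimal, or maximal and twisted by a GL(2) cusp form
or by a constant. There is a positive measure $\dd\phi$ on $\cX$, giving mass
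$\|\phi_j\|^{-2}$ to $\phi_j$, such that
\begin{equation}\label{parseval}
 \langle F,F'\rangle=\int_\cX\langle F,\phi\rangle\langle\phi,F'\rangle\dd\phi
\end{equation}
for bounded, compactly supported $F,F'$ on $\Gamma\backslash\bbH_3$.

Each $\phi\in\cX$ is an eigenfunction of the Hecke operators and of the invariant
differential operators. Its parameter $\mu_\phi$ has bounded real part and is a
permutation of $-\overline{\mu_\phi}$. For $m_1,m_2\ge1$,
\begin{equation}\label{coeff}
 \int_{[0,1]^3}\phi(z)e(-m_1x_1-m_2x_2)\dd x
 =\rho_\phi\frac{A_\phi(m_1,m_2)}{m_1m_2}W_{\mu_\phi}(m_1y_1,m_2y_2),
\end{equation}
where $W_\mu$ is the completed Whittaker function and $\rho_{\phi_j}=1$. The other
constants $\rho_\phi$, some of which vanish, will not matter. The Hecke eigenvalues
satisfy $A(1,1)=1$, $A(m_2,m_1)=\overline{A(m_1,m_2)}$, the trivial bound
$|A(1,p)|\le3p$ for primes $p$, and
\begin{equation}\label{hecke}
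 A(1,\ell)A(1,n)=\sum_{d\mid(\ell,n)}A\Big(d,\frac{\ell n}{d^2}\Big),\qquad
 |A(1,p)|^2=1+A(p,p).
\end{equation}

If $\phi$ is not cuspidal and $\mu_\phi\in\Lambda_0$, then $\phi$ is a minimal
Eisenstein series or is twisted by a cusp form. Its Euler product is then a shifted
zeta function times an Euler product of degree two
\cite[Theorem 10.8.6 and Proposition 10.9.3]{Go}. Precisely, for some index $k$ and
some sign,
\begin{equation}\label{root}
 F_p(p^{\pm\mu_{\phi,k}})=0\ \text{ for all }p,\qquad\text{where }
 F_p(X)=X^3-A(1,p)X^2+A(p,1)X-1 .
\end{equation}

\subsection{The Whittaker function}
Let $\mu\in\Lambda_0$. The function $e(x_1+x_2)W_\mu(y)$ is an eigenfunction of the
invariant differential operators with parameter $\mu$. Up to absolute constant
factors, which play no role, the formulas of Vinogradov--Takhtadzhyan and of Stade
\cite{St} read (see \cite[\S\,2]{Bl})
\[
 W_\mu(y)=y_1y_2\Big(\frac{y_1}{y_2}\Big)^{\frac{\nu_1-\nu_2}2}
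 \int_0^\infty K_{\frac32\nu_3}\big(2\pi y_1\sqrt{1+t^2}\big)
 K_{\frac32\nu_3}\big(2\pi y_2\sqrt{1+t^{-2}}\big)t^{\frac32(\nu_1-\nu_2)}\frac{\dd t}t
\]
and
\begin{equation}\label{stade}
 \int|W_\mu(y)|^2(y_1^2y_2)^s\dd^*y
 =\frac{1}{\pi^{3s}\Gamma(3s/2)}\prod_{k,l=1}^3\Gamma\Big(\frac{s+\mu_k-\mu_l}2\Big).
\end{equation}
Since $|K_{i\tau}(x)|\le K_0(x)\ll x^{-\ve}e^{-x/2}$ for real $\tau$, the first formula
gives
\begin{equation}\label{decay}
 W_\mu(y)\ll(y_1y_2)^{1-\ve}e^{-\pi(y_1+y_2)}
\end{equation}
uniformly in $\mu\in\Lambda_0$. In particular \eqref{stade} converges, and holds, for
all $s>0$. For $u\ge0$ put
\[
 \Omega_u=[e^{-u}T,e^uT]^2,\qquad
 \omega_\mu(u)=T^3c(\mu)\int_{\Omega_u}|W_\mu(y)|^2\dd^*y .
\]

\begin{lemma}\label{lem:mass}
Let $\mu\in\cB_1$ and let $T$ be large. Then $\omega_\mu(u)\ll_\eta e^{\eta u}$ for
every $\eta>0$, and $\omega_\mu(u_0)\gg1$ for some constant $u_0$.
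\end{lemma}

\begin{proof}
Write $D=y_1^2y_2/T^3$ and $\dd\lambda=T^3c(\mu)|W_\mu(y)|^2\dd^*y$. For fixed $s>0$,
Stirling's formula and \eqref{generic} give
$|\Gamma(\frac{s+3\nu_k}2)|^2\cos(\frac32\pi\nu_k)\asymp_sT^{s-1}$. So \eqref{stade}
says that
\[
 \int D^s\dd\lambda\asymp_s1 .
\]
As $D\ge e^{-3u}$ on $\Omega_u$, the choice $s=\eta/3$ proves the upper bound.

For the lower bound we start from $\int D\dd\lambda\gg1$. Let $\delta>0$ be a small
constant. The region $D\le\delta$ contributes at most
$\delta^{1/2}\int D^{1/2}\dd\lambda\ll\delta^{1/2}$. By \eqref{decay}, the region
$\max(y_1,y_2)\ge T/\delta$ contributes $O(c(\mu)e^{-\pi T/\delta})$, which is $o(1)$
because $c(\mu)\le e^{O(T)}$. The remaining region therefore contributes $\gg1$. It
lies in $\Omega_{u_0}$ with $u_0=3\log(1/\delta)$, and $D\le\delta^{-3}$ on it.
\end{proof}

\subsection{The invariant integral operators}\label{subsec:PW}
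Let $H$ be an entire $\cW$-invariant function on $\Lambda$ such that
\begin{equation}\label{PW}
 H(\mu)\ll_{H,B}(1+\|\mu\|)^{-B}e^{\|\Re\mu\|}\qquad\text{for all }B.
\end{equation}
By the spherical Paley--Wiener theorem \cite[Chapter IV, Theorem 7.1]{He}, $H$ is the
spherical transform of a smooth point-pair invariant on $\bbH_3$, which vanishes when
the distance between the two points exceeds an absolute constant. The corresponding
integral operator $\cK$ commutes with the action of $SL(3,\bbR)$. It multiplies every
eigenfunction with parameter $\mu$ by $H(\mu)$ \cite[Chapter IV, \S\,2]{He}. Since
$\log y_1$ and $\log y_2$ are Lipschitz on $\bbH_3$, there is an absolute constant $R$
such that $\cK F(z)$ depends only on the values $F(z')$ with $|\log(y_k'/y_k)|\le R$
for $k=1,2$.

\subsection{The approximate functional equation}\label{subsec:afe}
Here we prove Proposition \ref{prop:afe}. For $\mu=(it_1,it_2,it_3)\in\Lambda_0$ and
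real $t$, let
\[
 X_\mu(t)=\prod_{k=1}^3\frac{\Gamma_\bbR(\frac12+it-\mu_k)}{\Gamma_\bbR(\frac12-it+\mu_k)}
 =\exp\Big(i\sum_{k=1}^3\vartheta(t-t_k)\Big),\qquad \epsilon(\mu)=X_\mu(0)^{-1},
\]
where $\vartheta(t)=2\arg\Gamma_\bbR(\frac12+it)$. Stirling's formula gives
$\vartheta'(t)=\log(|t|/2\pi)+O(1/|t|)$ for $|t|\ge1$. For $\mu\in\cB_r$ with $r\le1$
we deduce that
\begin{equation}\label{stirling}
 \epsilon(\mu)X_\mu(t)Q^{-it}=1+O\Big(\frac{|t|(1+|t|)}T\Big),\qquad
 \epsilon(\mu)=\epsilon(\mu_0)+O(r).
\end{equation}
The first estimate follows by integration when $|t|\le T^{1/2}$, and is trivial
otherwise. For the second, $\vartheta'=\log T+O(1)$ in the relevant range, and the
term $\log T$ drops out because the coordinates of $\mu-\mu_0$ add up to $0$.

The function $G(s)=\int b(x)Q^{xs}\dd x$ is even, entire and rapidly decaying in
vertical strips. It satisfies $G(0)=1$, and $G(it)\ll(1+|t|)^{-B}$ uniformly in $Q$.
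By Mellin inversion,
\[
 S(\phi_j)=\frac1{2\pi i}\int_{(3)}L(\thf+s,\phi_j)Q^{s/2}G(s)\frac{\dd s}s,
\]
and $\overline{S(\phi_j)}$ is the same integral for $\widetilde\phi_j$. Move both
contours to $\Re s=0$, taking principal values and half of each residue at $s=0$. In
the second integral replace $s$ by $-s$ and apply \eqref{FE}. This gives
\[
 S(\phi_j)+\epsilon(\mu_j)\overline{S(\phi_j)}-L(\thf,\phi_j)
 =\frac1{2\pi i}\int_\bbR L(\thf+it,\phi_j)Q^{it/2}
 \big(1-\epsilon(\mu_j)X_{\mu_j}(t)Q^{-it}\big)G(it)\frac{\dd t}t .
\]
By \eqref{convexity} and \eqref{stirling} the right side is $O(T^{-1/4+\ve})$, and the
proposition follows with $\epsilon_0=\epsilon(\mu_0)$. \qed

\section{The spectral weights}\label{sec:weights}

This section proves Proposition \ref{prop:weights}.

\subsection{The Poincar\'e series}
Call a function $f(y_1,y_2)$ \emph{admissible} if it is bounded and measurable, with
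compact support in $(T^{9/10},\infty)^2$. Inner products of functions of $y$ are taken
with respect to $\dd^*y$. Let $U\subset\Gamma$ be the group of unipotent upper
triangular matrices. For $m=(m_1,m_2)\in\bbN^2$ define
\[
 f_m(z)=\frac{e(m_1x_1+m_2x_2)}{m_1m_2}f(m_1y_1,m_2y_2),\qquad
 \cP_mf(z)=\sum_{\gamma\in U\backslash\Gamma}f_m(\gamma z),
\]
and write $\cP=\cP_{(1,1)}$. The function $\cP_mf$ is bounded and compactly supported
on $\Gamma\backslash\bbH_3$. Unfolding and \eqref{coeff} give
\begin{equation}\label{unfold}
 \langle\phi,\cP_mf\rangle=\rho_\phi A_\phi(m)\langle W_{\mu_\phi},f\rangle .
\end{equation}

\begin{lemma}\label{lem:orth}
If $f,f'$ are admissible and $m_1^2m_2,\,n_1^2n_2\le T^{9/5}$, then
$\langle\cP_mf,\cP_nf'\rangle=\delta_{m,n}\langle f,f'\rangle$.
\end{lemma}

\begin{proof}
By unfolding,
\[
 \langle\cP_mf,\cP_nf'\rangle=\sum_{\gamma\in U\backslash\Gamma}
 \int_{\bbR_{>0}^2}\int_{[0,1]^3}f_m(\gamma z)\overline{f'_n(z)}\dd x\dd^*y .
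\]
Both $f_m$ and $f'_n$ are supported in the region $y_1>1$, $y_1y_2>1$. For $z$ in this
region, consider the vectors $(k_1,k_2,k_3)z$ of the lattice $\bbZ^3z$. The length is
at least $y_1y_2$ if $k_1\ne0$, and at least $y_1$ if $k_1=0\ne k_2$. So the shortest
nonzero vectors are exactly $\pm(0,0,1)z$. If $\gamma z$ also lies in the region, then
the shortest vectors of $\bbZ^3\gamma z=\bbZ^3z$ are $\pm(0,0,1)\gamma z$ as well. Hence
only those $\gamma$ contribute for which
\[
 \pm\gamma=\begin{pmatrix}a&*&*\\c&d&*\\0&0&1\end{pmatrix}.
\]
For such $\gamma$ we have $x_1(\gamma z)\equiv cx_3+dx_1\pmod1$, while the coordinates
$x_2,y_1,y_2$ of $\gamma z$ do not depend on $x_1,x_3$. The $x_3$-integral thus vanishes
unless $c=0$. In that case $a,d\in\{\pm1\}$, $y(\gamma z)=y$ and
$x_2(\gamma z)\equiv adx_2\pmod1$. The integrals over $x_1$ and $x_2$ now force
$dm_1=n_1$ and $adm_2=n_2$. This means $m=n$ and $\gamma\in U$, and that term equals
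$\langle f,f'\rangle$.
\end{proof}

\subsection{The test function}\label{subsec:test}
Let $\eta>0$ be a small constant, to be chosen in terms of $\kappa$ and $r$. Write
$W=W_{\mu_0}$ and $\omega=\omega_{\mu_0}$. By Lemma \ref{lem:mass}, the continuous
function $\omega(u)e^{-2\eta u}$ is $O_\eta(e^{-\eta u})$, and it is $\gg_\eta1$ at
$u_0$. It therefore attains its maximum on $[0,\infty)$ at some $u\ll_\eta1$. For this
$u$, and $R$ as in \S\,\ref{subsec:PW},
\begin{equation}\label{folner}
 \omega(u+R)\le e^{2\eta R}\omega(u).
\end{equation}
For large $T$, bounded measurable functions supported in $\Omega_{u+2R}$ are
admissible. We set
\[
 f=\frac{W\mathbf 1_{\Omega_u}}{\|W\mathbf 1_{\Omega_u}\|},\qquad
 \dd\bbP(\phi)=|\langle\phi,\cP f\rangle|^2\dd\phi .
\]
By \eqref{parseval}, \eqref{unfold} and Lemma \ref{lem:orth},
\[
 \int_\cX A(m)\overline{A(n)}\dd\bbP=\langle\cP_nf,\cP_mf\rangle=\delta_{m,n}
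\]
in the range of that lemma. So $\bbP$ is a probability measure, and (i) holds. If
$\mu_j\in\cB_r$, then the Cauchy--Schwarz inequality gives
\[
 \bbP(\{\phi_j\})=\frac{|\langle W_{\mu_j},f\rangle|^2}{\|\phi_j\|^2}
 \le\frac1{\|\phi_j\|^2}\int_{\Omega_u}|W_{\mu_j}|^2\dd^*y
 =\frac{\omega_{\mu_j}(u)}{T^3\cN_j},
\]
and (ii) follows from Lemma \ref{lem:mass}. The next two subsections prove (iii).

\subsection{The parameters far from $\mu_0$}
We show that $\bbP(\mu_\phi\notin\cB_r)\le\kappa$ if $\eta$ is small. Fix a smooth
probability density $b_0$ supported in the unit disc of the plane $\Lambda\cap\bbR^3$,
and put
\[
 g(\mu)=\int b_0(\xi)e^{\mu\cdot\xi}\dd\xi,\qquad
 H(\mu)=\sum_{w\in\cW}g(w(\mu)-\mu_0).
\]
Then $g(\mu)\ll(1+\|\mu\|)^{-B}e^{\|\Re\mu\|}$, so $H$ satisfies \eqref{PW}. Let $\cK$
be the associated operator.

On $\Lambda_0$ we have $g(0)=1$ and $|g|\le1$, and $|g(\mu)|\le1-\sigma$ for
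$\|\mu\|\ge r$, with some $\sigma=\sigma(r)>0$. By \eqref{generic} the six points
$w(\mu_0)$ are $\gg T$ apart. So for $\mu\in\Lambda_0$, all terms of $H(\mu)$ but at
most one are $o(1)$. If $\mu_\phi\notin\Lambda_0$, then two coordinates of $\mu_\phi$
have the same imaginary part, and by \eqref{generic} all six terms are $o(1)$. Thus
$H(\mu_0)=1+o(1)$ and, uniformly on $\cX$,
\begin{equation}\label{Hbound}
 |H(\mu_\phi)|\le1-\sigma\mathbf 1_{\mu_\phi\notin\cB_r}+o(1).
\end{equation}
In particular $\cK$ has norm at most $2$ on $L^2(\Gamma\backslash\bbH_3)$.

Let $f'=W\mathbf 1_{\Omega_{u+R}}/\|W\mathbf 1_{\Omega_u}\|$. By Lemma \ref{lem:orth}
and \eqref{folner}, $\|\cP f'-\cP f\|^2\le e^{2\eta R}-1$. By \S\,\ref{subsec:PW}, the
operator $\cK$ sends $e(x_1+x_2)f'(y)$ to a function $e(x_1+x_2)f''(y)$, where $f''$ is
bounded and supported in $\Omega_{u+2R}$, and $\cK\cP f'=\cP f''$. At points of
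$\Omega_u$ the operator does not see the truncation of $W$, so $f''=H(\mu_0)f$ there.
Lemma \ref{lem:orth} now gives
$\langle\cK\cP f',\cP f\rangle=\langle f'',f\rangle=H(\mu_0)$. Since
$\bbE H(\mu_\phi)=\langle\cK\cP f,\cP f\rangle$ by \eqref{parseval}, we obtain
\[
 |\bbE H(\mu_\phi)-H(\mu_0)|=|\langle\cK(\cP f-\cP f'),\cP f\rangle|
 \le2(e^{2\eta R}-1)^{1/2}.
\]
Together with \eqref{Hbound}, this shows that
\[
 \sigma\,\bbP(\mu_\phi\notin\cB_r)\le2(e^{2\eta R}-1)^{1/2}+o(1).
\]
We fix $\eta$ so small that the right side is at most $\sigma\kappa$ for large $T$.

\subsection{The mass of the Eisenstein series}
It remains to show that the non-cuspidal $\phi$ with $\mu_\phi\in\cB_r$ have mass at
most $\kappa$. This uses only (i), so the choice of $r$ below is independent of $\eta$.
Let $p$ run over the first $N$ primes, where $N$ is fixed. Choose an index $k$ and a
sign, and put $z_p=p^{\pm\mu_{0,k}}$, so that $|z_p|=1$. By \eqref{hecke},
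\[
 |F_p(z_p)|^2=2+|z_p^3-1|^2+Y_p,
\]
where $Y_p$ is a linear combination, with absolutely bounded coefficients, of
$A(1,p)$, $A(p,1)$, $A(p,p)$, $A(1,p^2)$ and $A(p^2,1)$. Hence
$\bbE|\sum_pY_p|^2\ll N$ by (i). On the event that $|F_p(z_p)|\le1$ for all $N$ primes
we have $\sum_pY_p\le-N$, so this event has probability $O(1/N)$. There are six such
events, one for each index and sign. We fix $N=N(\kappa)$ so that their union has
probability at most $\kappa$.

Now let $\phi$ be non-cuspidal with $\mu_\phi\in\cB_r$. The derivative of $F_p$ is at
most $12p$ on the unit circle. So \eqref{root} shows that, for some index and sign,
$|F_p(z_p)|\le12rp\log p$ for all $p$. If $r$ is small in terms of $N$, then $\phi$
belongs to one of the six events. This proves (iii), and with it Proposition
\ref{prop:weights}. \qed

\section{The mollified second moment}\label{sec:second}

By \eqref{hecke},
\begin{equation}\label{SM}
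 S\cM=\sum_{d,m\ge1}a(d,m)A(d,m),\qquad
 a(d,m)=\frac1{d\sqrt m}\sum_{\ell n=m}\mu(d\ell)V\big((d\ell)^{11}\big)V(dn).
\end{equation}
Here $a(d,m)=0$ unless $d^2m\le Q^{1/20}Q^{11/20}\le T^{9/5}$. So (i) gives
$\bbE|S\cM|^2=\|a\|^2$, the norm being that of $\ell^2(\bbN^2)$.

The function $e^tv(t)$ on $[0,\infty)$ extends to a smooth compactly supported function
on $\bbR$. By Fourier inversion there is a Schwartz function $\Phi$, depending only on
$b$, such that
\begin{equation}\label{fourierV}
 V(n)=\int_\bbR\Phi(\xi)\,n^{-(1+i\xi)/\log Q}\dd\xi,\qquad n\ge1 .
\end{equation}
Writing $\alpha=11(1+i\xi)/\log Q$ and $\beta=(1+i\xi')/\log Q$, we get
\[
 a=\iint\Phi(\xi)\Phi(\xi')\,a_{\alpha,\beta}\dd\xi\dd\xi',\qquad
 a_{\alpha,\beta}(d,m)=\frac1{d\sqrt m}\sum_{\ell n=m}
 \frac{\mu(d\ell)}{(d\ell)^\alpha(dn)^\beta}.
\]
The function $a_{\alpha,\beta}$ is multiplicative in the pair $(d,m)$. It satisfies
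$a_{\alpha,\beta}(1,p)=(p^{-\beta}-p^{-\alpha})/\sqrt p$ and
$|a_{\alpha,\beta}(p^k,p^l)|\le2p^{-k-l/2}$. Therefore
\[
 \|a_{\alpha,\beta}\|^2=\prod_p\Big(1+\frac{|p^{-\alpha}-p^{-\beta}|^2}p+O(p^{-2})\Big)
 \ll\exp\Big(\sum_p\frac{|p^{-\alpha}-p^{-\beta}|^2}p\Big).
\]
Put $\Xi=1+|\xi|+|\xi'|$. Then
\[
 |p^{-\alpha}-p^{-\beta}|\le\min\Big(\frac{11\,\Xi\log p}{\log Q},\ 2p^{-1/\log Q}\Big).
\]
Use the first bound for $p\le Q^{1/\Xi}$ and the second for larger $p$. By Mertens'
estimates, the two ranges contribute $O(1)$ and at most $4\log\Xi+O(1)$ to the sum over
$p$. Hence $\|a_{\alpha,\beta}\|\ll\Xi^2$, and Minkowski's inequality gives
\[
 \|a\|\ll\iint|\Phi(\xi)\Phi(\xi')|(1+|\xi|+|\xi'|)^2\dd\xi\dd\xi'\ll1 .
\]
This is Proposition \ref{prop:second}. \qed

\section{The mollified first moment}\label{sec:first}

Since $A(1,1)=1$, property (i) and \eqref{SM} give $\bbE(S\cM)=a(1,1)=1$. Next,
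$V(\ell)=1$ whenever $V(\ell^{11})\ne0$. So by (i) and \eqref{fourierV}, with $\alpha$
as above,
\[
 \bbE(\overline S\cM)=\sum_{\ell\ge1}\frac{\mu(\ell)}\ell V(\ell^{11})
 =\int_\bbR\frac{\Phi(\xi)}{\zeta(1+\alpha)}\dd\xi .
\]
For $|\xi|\le\sqrt{\log Q}$, the pole of $\zeta$ gives
$1/\zeta(1+\alpha)\ll|\alpha|\ll(1+|\xi|)/\log Q$. For the remaining $\xi$ we use
$|1/\zeta(1+\alpha)|\le\zeta(1+\Re\alpha)\ll\log Q$ and the rapid decay of $\Phi$. The
integral is therefore $O(1/\log Q)$, which proves Proposition \ref{prop:first}. \qed

\begin{thebibliography}{99}

\bibitem{Bl} V.~Blomer.
\newblock Applications of the Kuznetsov formula on $GL(3)$.
\newblock {\em Invent. Math.} 194(3):673--729, 2013.

\bibitem{Bl2} V.~Blomer.
\newblock Density theorems for $GL(n)$.
\newblock arXiv:1906.07459.

\bibitem{BB} V.~Blomer and J.~Buttcane.
\newblock On the subconvexity problem for $L$-functions on $GL(3)$.
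\newblock arXiv:1504.02667.

\bibitem{BT} F.~Brumley and N.~Templier.
\newblock Large values of cusp forms on $GL(n)$.
\newblock arXiv:1411.4317.

\bibitem{Bu} J.~Buttcane.
\newblock The spectral Kuznetsov formula on $SL(3)$.
\newblock {\em Trans. Amer. Math. Soc.} 368(9):6683--6714, 2016.

\bibitem{Go} D.~Goldfeld.
\newblock {\em Automorphic Forms and $L$-Functions for the Group $GL(n,\bbR)$}.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem{GT} B.~Green and T.~Tao.
\newblock Linear equations in primes.
\newblock {\em Ann. of Math.} (2) 171(3):1753--1850, 2010.

\bibitem{Ha} G.~Harcos.
\newblock Uniform approximate functional equation for principal $L$-functions.
\newblock {\em Int. Math. Res. Not.} 2002(18):923--932; arXiv:math/0111312.

\bibitem{He} S.~Helgason.
\newblock {\em Groups and Geometric Analysis}.
\newblock Academic Press, Orlando, 1984.

\bibitem{HLX} B.~Huang, S.~Liu, and Z.~Xu.
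\newblock Mollification and non-vanishing of automorphic $L$-functions on GL(3).
\newblock arXiv:1704.00314.

\bibitem{IS} H.~Iwaniec and P.~Sarnak.
\newblock The non-vanishing of central values of automorphic $L$-functions and
Landau--Siegel zeros.
\newblock {\em Israel J. Math.} 120:155--177, 2000.

\bibitem{KM} E.~Kowalski and P.~Michel.
\newblock A lower bound for the rank of $J_0(q)$.
\newblock {\em Acta Arith.} 94(4):303--343, 2000.

\bibitem{LV} E.~Lindenstrauss and A.~Venkatesh.
\newblock Existence and Weyl's law for spherical cusp forms.
\newblock {\em Geom. Funct. Anal.} 17(1):220--251, 2007.

\bibitem{Sound} K.~Soundararajan.
\newblock Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$.
\newblock {\em Ann. of Math.} (2) 152:447--488, 2000.

\bibitem{St} E.~Stade.
\newblock Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes integrals.
\newblock {\em Israel J. Math.} 127:201--219, 2002.

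\bibitem{WW} H.~Wang and S.~Wang.
\newblock Non-vanishing of central $GL_3$ $L$-values in the level aspect.
\newblock arXiv:2611.17891.

\end{thebibliography}
\end{document}
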